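\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{situation}[Theorem]{Situation}

\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sD}{\mathscr D}
\newcommand{\sV}{\mathscr V}
\newcommand{\sP}{\mathscr P}
\newcommand{\sT}{\mathscr T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Finite flat covers by schemes]{Finite Flat Covers by Schemes via Nilpotent Thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
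We prove that a normal separated Deligne--Mumford surface over a perfect field has a finite flat cover by a scheme, and that in any dimension such a cover exists away from codimension three. No projectivity or tameness is assumed, and the result is new for algebraic spaces. The cover is made by pinching a Galois cover along a divisor and then thickening it. The nilpotents cannot be avoided in general.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{finite flat cover} of an algebraic stack is a representable, finite, locally free and surjective morphism to it. Every separated Deligne--Mumford stack of finite type over a field receives a finite surjection from a scheme \cite[Th\'eor\`eme 16.6]{LMB}. To push vector bundles down or pull cycles up, one wants this surjection to be flat. The general constructions of flat covers proceed by taking hyperplane sections, so they need a quasi-projective coarse moduli space. Without that hypothesis the problem has been open even for normal algebraic spaces of dimension two (see \cite[\S3.1]{Ma}). We solve it for normal surfaces.

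\begin{Theorem}\label{main}
Let $\sX$ be a normal, separated Deligne--Mumford stack of finite type over a perfect field.
\begin{enumerate}
\item If $\dim\sX\le2$, then $\sX$ has a finite flat cover by a scheme.
\item In any dimension, there is an open substack $\sX'\subset\sX$, with complement of codimension at least $3$, which has a finite flat cover by a scheme.
\end{enumerate}
\end{Theorem}

A normal finite cover of a regular surface is flat, so the difficulty lies at the singular points. It cannot be overcome by choosing a general cover, because the answer may have to be non-reduced.

\begin{Theorem}\label{nonreduced}
There is a normal proper algebraic space $X$ of dimension $2$ over $\mathbf C$ which has no finite flat cover by a generically reduced scheme.
\end{Theorem}

The proof of Theorem \ref{main} has three steps. We first choose a divisor $\sD$ through the singular points, and an \'etale chart which is finite over $\sD$ near them. Over $\sD$, each point of the Galois closure of the chart carries a discrete label, recording which sheets lie in the chart. Next we identify the points with the same label. The result is still a scheme near the singular points, and locally all its sheets come together along $\sD$. Finally we make it flat by adding nilpotents (Theorem \ref{flatten}).

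If $\sD$ were Cartier, the last step would amount to multiplying a basis by a high power of an equation of $\sD$. But $\sX$ may have no nonzero effective Cartier divisor at all. We replace the missing equation by a bound, independent of $j$, on how far $\cO(-j\sD)$ is from being free.

We prove nothing about non-normal stacks or about flatness in codimension three.

\medskip
\noindent\textbf{Previous results in the literature}: Edidin, Hassett, Kresch and Vistoli \cite{EHKV} showed that a stack with a finite flat cover by a scheme is a quotient stack. Kresch and Vistoli \cite{KV} proved the converse for separated Deligne--Mumford stacks over a field with quasi-projective coarse space. Their slicing method was extended to more general bases in \cite[Theorem 4.4]{DHM}, and was recently applied to gerbes banded by finite flat group schemes in \cite{GHM}. All these constructions use an ample line bundle on the coarse space.

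Without such a line bundle, what is known concerns vector bundles. The resolution property holds for separated two-dimensional schemes of finite type over a field by Gross \cite{Gr}, and for algebraic space surfaces and normal tame Artin surfaces by Mathur \cite{Ma}. Mathur and Schr\"oer \cite{MS} proved it for separated algebraic spaces away from codimension three. For normal Deligne--Mumford surfaces Theorem \ref{main} is a stronger statement, since the resolution property descends along finite flat covers and Gross's theorem applies to the cover.

From \cite{Ma} we use the gluing of regular representations on a stacky curve, and from \cite{KV} the slicing argument. Both occur in Lemma \ref{curve}. We also use the affine \'etale neighborhoods of Alper, Hall, Halpern-Leistner and Rydh \cite{AHHR}. Passing to the Galois closure of a chart is the classical way to obtain finite covers by schemes.

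\medskip
\noindent\textbf{The structure of the paper}: Section \ref{tools} constructs \'etale neighborhoods of divisors and proves the uniform bound. Section \ref{thick} contains the thickening construction, first for rings and then for stacks. Theorems \ref{main} and \ref{nonreduced} are proved in Section \ref{proofs}.

\subsection{Conventions and Reflexive Sheaves}
Except where stated otherwise, the ground field $k$ is algebraically closed, and a stack is a separated Deligne--Mumford stack of finite type over $k$. Such a stack has a separated coarse moduli space of finite type \cite{KM}. Finite morphisms and \'etale morphisms are understood to be representable.

Let $\sX$ be a normal stack or a normal noetherian scheme. Let $\sD\subset\sX$ be reduced of pure codimension one, and let $j$ be the inclusion of its complement. For a coherent reflexive sheaf $\cM$ and $n\in\mathbf Z$, we write $\cM(n)\subset j_*j^*\cM$ for the reflexive sheaf of sections with a pole of order at most $n$ along each component of $\sD$. Its formation commutes with flat pullback to a normal scheme on which the preimage of $\sD$ is reduced.

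We use two standard facts. A section of $j_*j^*\cM$ lies in $\cM$ if it does so at the generic points of $\sD$. A finitely generated reflexive module over a regular local ring of dimension at most $2$ is free.

\section{Tools}\label{tools}

\subsection{\'Etale Neighborhoods of Divisors}

\begin{lemma}\label{curve}
Let $\sD$ be a reduced equidimensional stack and $\Sigma$ a finite set of points of codimension one. Then some open neighborhood $\sD^\circ$ of $\Sigma$ admits a finite \'etale surjection $D'\to\sD^\circ$ from an affine scheme.
\end{lemma}

\begin{proof}
Let $D$ be the coarse space. By \cite[Tags 0ADD and 09NN]{stacks}, $\Sigma$ lies in an affine open subscheme of $D$, so we may assume that $D$ is affine. If $\sD$ is an algebraic space, this finishes the proof.

In general we first construct a vector bundle near $\Sigma$ on which the stabilizers act faithfully, following \cite[\S3.3]{Ma}. Let $T$ be the semilocal ring of $D$ at $\Sigma$, let $\widehat T$ be its completion, and let $t$ be a nonzerodivisor in its Jacobson radical. The rings $T[1/t]$ and $\widehat T[1/t]$ are finite products of infinite fields.

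Both $\sD_{\widehat T}$ and $\sD_{T[1/t]}$ have finite \'etale covers by schemes: take the finite part of an affine \'etale atlas, which is quasi-finite over a product of henselian local rings. After taking disjoint unions, we may assume that the two covers have the same constant degree. The direct images of their structure sheaves are vector bundles of the same rank. At each geometric point, their fibers are multiples of the regular representation of the stabilizer.

Since $\sD$ is reduced, it is a gerbe over a dense open subset of $D$. Hence over each factor $F$ of $\widehat T[1/t]$ the two bundles become isomorphic after extension to $\overline F$. The isomorphisms between them form a nonempty Zariski open subset of a finite-dimensional space of homomorphisms. As $F$ is infinite, there is an isomorphism over $F$. Formal gluing \cite[Theorem B]{HR} now gives a faithful vector bundle on $\sD_T$. After shrinking $D$, it extends to a faithful vector bundle $V$ on $\sD$, of rank $r$ say.

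Now we slice as in \cite{KV}. Let $\sP=\mathbf P(V\oplus\cO)$. A power of $\cO(1)$ descends to an ample line bundle on the coarse space of $\sP$, which therefore embeds in a projective space. The open locus $\sP^\circ\subset\sP$ of trivial stabilizers is an open subscheme of this coarse space. It is dense in each fiber over $\sD$, because $V$ is faithful.

Choose a closed point in the closure of each point of $\Sigma$. The fiber $\mathbf P^r$ of $\sP$ over such a point maps finitely to the projective space, and the map is unramified on the preimage of $\sP^\circ$. Thus $r$ general hyperplanes cut out a closed substack $Z\subset\sP$ which meets each of these fibers in a nonempty finite reduced scheme lying over $\sP^\circ$. By the Jacobian criterion and properness, over a neighborhood of the chosen points $Z$ is finite \'etale, surjective and contained in $\sP^\circ$. Take this neighborhood to be the preimage $\sD^\circ$ of an affine open subset of $D$. Then $D'=Z|_{\sD^\circ}$ is a scheme, and it is proper and quasi-finite over that affine open subset. So $D'$ is affine.
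\end{proof}

We extend such covers from a divisor to the ambient stack by the following result.

\begin{Theorem}[affine \'etale neighborhoods, \cite{AHHR}]\label{nbhd}
Let $\sX$ be a quasi-separated algebraic stack with affine stabilizers, $\sX_0\subset\sX$ a closed substack, and $W_0\to\sX_0$ an \'etale morphism from an affine scheme. Then there is an \'etale morphism $W\to\sX$ from an affine scheme such that $W\times_\sX\sX_0\cong W_0$ over $\sX_0$.
\end{Theorem}

\subsection{A Uniform Bound from the Noether Different}
The \emph{trace ideal} $\tau(L)$ of a module $L$ over a ring $\Lambda$ is the image of $L\otimes L^\vee\to\Lambda$. The argument below is classical in the theory of Cohen--Macaulay modules (compare \cite[Chapter 6]{Yo}).

\begin{lemma}\label{different}
Let $\Lambda$ be a normal equidimensional $k$-algebra of finite type. There is an ideal $\mathfrak c\subset\Lambda$, contained in no prime of height at most $1$, such that
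\[
\mathfrak c\Lambda_{\mathfrak m}\subset\tau(L)\Lambda_{\mathfrak m}
\]
for every finitely generated reflexive module $L$ of rank one and every prime $\mathfrak m$ of height $2$.
\end{lemma}

\begin{proof}
Let $S\subset\Lambda$ be a Noether normalization and $\mu\colon\Lambda\otimes_S\Lambda\to\Lambda$ the multiplication. Put $\mathfrak d_S=\mu(\operatorname{Ann}\ker\mu)$, and let $\mathfrak c$ be the sum of the $\mathfrak d_S$ over all $S$.

Suppose that $z=\sum a_i\otimes b_i$ annihilates $\ker\mu$. Then
\[
L\to\Lambda\otimes_SL,\qquad l\mapsto\sum a_i\otimes b_il,
\]
is $\Lambda$-linear, and its composite with $\Lambda\otimes_SL\to L$ is multiplication by $\mu(z)$. The module $L$ is reflexive over $S$, so it is free at the height two prime $\mathfrak m\cap S$. Hence multiplication by $\mu(z)$ on $L_{\mathfrak m}$ factors through a finite free module. That is, $\mu(z)l=\sum\varphi_i(l)l_i$ for some $\varphi_i\in L_{\mathfrak m}^\vee$ and $l_i\in L_{\mathfrak m}$. Taking traces at the generic point gives $\mu(z)=\sum\varphi_i(l_i)\in\tau(L)\Lambda_{\mathfrak m}$.

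Let $\mathfrak q$ be a prime of height at most $1$. Its closure contains a smooth closed point of $\Spec\Lambda$. A general linear projection gives a Noether normalization $S$ which is unramified at that point, hence at $\mathfrak q$. Then $\ker\mu$ vanishes at the prime $\mu^{-1}(\mathfrak q)$, so $\mathfrak d_S\not\subset\mathfrak q$.
\end{proof}

\section{Flat Thickenings of Pinched Covers}\label{thick}

\subsection{Algebras Extend Freely across a Weil Divisor after Thickening}
In this subsection $R$ is a normal noetherian domain, with a reduced divisor in $\Spec R$ whose complement is an affine scheme $\Spec K$. Twists $M(n)$ refer to this divisor, so $K=\bigcup_nR(n)$. A \emph{lattice} is a finitely generated reflexive $R$-module $M$, regarded as a submodule of $M_K=M\otimes_RK$. We assume:
\begin{equation}\tag{U}\label{U}
\text{some ideal $\mathfrak c\subset R$ with $\mathfrak cK=K$ lies in $\tau(R(-j))$ for all $j\ge1$.}
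\end{equation}

\begin{definition}
For lattices $M,M'$ and $c\ge0$, we write $M\approx_cM'$ if there is a $K$-linear identification $M_K=M'_K$ under which $M(-c)\subset M'\subset M(c)$. We say that $M$ is \emph{$c$-free} if $M\approx_cF$ for a free module $F$.
\end{definition}

The relation $\approx_c$ is symmetric and is compatible with direct sums, with the same constant $c$. If $M\approx_cM'$ and $M'\approx_{c'}M''$, then $M\approx_{c+c'}M''$.

The next lemma is a finite form of the Eilenberg swindle. What matters is that $c$ does not depend on $N$.

\begin{lemma}\label{swindle}
There is an integer $c\ge0$ with the following property. For every $N\ge1$ there is a $(c+1)$-free lattice $Y$ such that $R(-N)\oplus Y$ is $c$-free.
\end{lemma}

\begin{proof}
Since $\mathfrak cK=K$, we can choose $c$ with $1\in\mathfrak c\cdot R(c)$. Fix $j\ge1$. The dual of $R(-j)$ is $R(j)$, so \eqref{U} gives an expression
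\[
1=\sum_{i=1}^gu_iv_i,\qquad v_i\in R(-j),\quad u_i\in R(j+c).
\]
Define $v\colon R^g\to R(-j)$ by the $v_i$ and $u\colon K\to K^g$ by the $u_i$. Then $vu=1$ and $u(R(-j))\subset R^g(c)$. The kernel $\Omega_j$ of $v$ is a lattice, and $\Omega_j(c)=R^g(c)\cap(\Omega_j)_K$. The mutually inverse maps
\[
(a,w)\mapsto u(a)+w,\qquad f\mapsto(v(f),\,f-uv(f))
\]
therefore show that $R(-j)\oplus\Omega_j\approx_cR^g$.

Now put
\[
Y=\bigoplus_{j=1}^N\bigl(R(1-j)\oplus\Omega_j\bigr).
\]
It is $(c+1)$-free, because $R(1-j)\approx_1R(-j)$. Regrouping the summands gives
\[
R(-N)\oplus Y\cong R\oplus\bigoplus_{j=1}^N\bigl(R(-j)\oplus\Omega_j\bigr),
\]
which is $c$-free.
\end{proof}

For a commutative ring $C$ and a $C$-module $M$, we write $C\ltimes M$ for the ring $C\oplus M$ in which $M$ is an ideal of square zero.

\begin{proposition}\label{free}
Let $C$ be a commutative $K$-algebra which is free with a basis $1,e_1,\dots,e_s$. For all large $m$, the algebra $C\ltimes C^m$ contains an $R$-subalgebra $A$ which is finite free over $R$ and satisfies $A_K=C\ltimes C^m$.
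\end{proposition}

\begin{proof}
Let $V=\bigoplus Re_i$ and $C_0=R\oplus V$. Choose $b\ge0$ with $C_0\cdot C_0\subset C_0(b)$. Take $c$ from Lemma \ref{swindle}, set
\[
N=b+5c+2,
\]
and let $Y$ be the corresponding lattice.

Let $m$ be large enough that $a=(s+1)m-s\operatorname{rk}Y$ is nonnegative. The lattice $M=Y^s\oplus R^a$ is $(c+1)$-free of rank $(s+1)m$. We can thus identify $M_K$ with $C^m$ in such a way that
\[
C_0^m(-c-1)\subset M\subset C_0^m(c+1).
\]
Then $V\cdot M\subset C_0^m(b+c+1)\subset M(b+2c+2)$.

Put $J=V(-N)\oplus M$, so that $C\ltimes C^m=K\oplus J_K$. We have
\begin{align*}
V(-N)\cdot V(-N)&\subset R(b-2N)\oplus V(b-2N),\\
V(-N)\cdot M&\subset M(b+2c+2-N),
\end{align*}
and $M\cdot M=0$. By the choice of $N$, these give
\[
J\cdot J\subset(R\oplus J)(-3c).
\]
On the other hand $J\cong(R(-N)\oplus Y)^s\oplus R^a$ is $c$-free. So there is a free lattice $F$ with $J(-c)\subset F\subset J(c)$, and
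\[
F\cdot F\subset(R\oplus J)(-c)\subset R\oplus F.
\]
Thus $A=R\oplus F$ is a subalgebra with the required properties.
\end{proof}

\subsection{Labelled Covers can be Pinched and Thickened to Flat Ones}

\begin{situation}\label{sit}
Let $\sX$ be a normal irreducible stack. Let $\Sigma$ be a nonempty finite set of points of codimension two, containing all points of codimension two at which $\sX$ is not regular. Let $\sD\supset\Sigma$ be a reduced closed substack of pure codimension one. We assume that $j\colon\sX\setminus\sD\to\sX$ is affine and that every component of $\sD$ contains a point of $\Sigma$. Let $\sD^\circ\subset\sD$ be an open neighborhood of $\Sigma$, and put $\sX^\circ=\sX\setminus(\sD\setminus\sD^\circ)$. The complement of $\sX^\circ$ then has codimension at least two.
\end{situation}

\begin{Theorem}\label{flatten}
In Situation \ref{sit}, let $\pi\colon\sZ\to\sX$ be a finite surjection from a normal stack, all of whose components dominate $\sX$. Let $E$ be an affine scheme, finite \'etale over $\sD^\circ$, and let
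\[
\lambda\colon\sZ\times_\sX\sD^\circ\to E
\]
be a surjective morphism over $\sD^\circ$. Then $\pi$ factors into finite morphisms $\sZ\xrightarrow{g}\sY\to\sX$ such that:
\begin{enumerate}
\item $\sY\to\sX$ is flat over every point of codimension at most two;
\item $g$ is surjective, and is a closed immersion over $\sX\setminus\sD$;
\item if $z,z'$ lie in the fiber of $\sZ$ over a geometric point above $\Sigma$ and $g(z)=g(z')$, then $\lambda(z)=\lambda(z')$.
\end{enumerate}
\end{Theorem}

We call $\lambda(z)$ the \emph{label} of $z$.

\begin{proof}
\emph{Step 1: a neighborhood of $E$.}
By Theorem \ref{nbhd} there is an \'etale map $W=\Spec\Lambda\to\sX^\circ$ whose restriction to $\sD^\circ$ is $E$. Let $I\subset\Lambda$ be the ideal of $E$. Let $\Lambda_\Sigma$ be the semilocalization of $\Lambda$ at the points of $E$ above $\Sigma$, and let $R$ be its $I$-adic completion.

By excellence, $R$ is a finite product of normal domains. Its maximal ideals have height two and contain $I$, and $R/IR=\Lambda_\Sigma/I\Lambda_\Sigma$ is reduced. Since $j$ is affine, the complement of $V(IR)$ is an affine scheme $\Spec K$. It is normal of dimension at most one, so $K$ is a finite product of Dedekind domains.

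Each factor of $R$ satisfies \eqref{U}. Indeed, let $\mathfrak c\subset\Lambda$ be given by Lemma \ref{different}. Since $R(-i)=\Lambda(-i)\otimes_\Lambda R$, we have $\mathfrak cR\subset\tau(R(-i))$ for all $i$. By flatness, a prime of $K$ contracts to a prime of $\Lambda$ of height at most one, so $\mathfrak cK=K$.

\emph{Step 2: decomposition by labels.}
Let $\cB=\pi_*\cO_\sZ$, a reflexive sheaf of algebras. The graph of $\lambda$ is open and closed in $\sZ\times_\sX E$. Since $R$ is $I$-adically complete, the graph determines an idempotent $\theta\in\cB\otimes R$. For a coherent $\cB$-module $\cM$, put
\[
\cM_R=\theta\,(\cM\otimes R).
\]
This functor is exact, and it commutes with the twists of reflexive modules.

Let $\bar x$ be a geometric point of $\sX$ above $\Sigma$, and let $O$ be the completion of the strict local ring at $\bar x$. Each point $e$ of the finite set $E_{\bar x}$ lifts to a map $\Spec O\to W$, and so gives a flat homomorphism $R\to O$. The image of $\theta$ in $\cB\otimes O$ is the idempotent $\theta_e$ which selects the points with label $e$. Hence, naturally in $\cM$,
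\begin{equation}\label{decomp}
\cM\otimes O=\bigoplus_{e\in E_{\bar x}}\cM_R\otimes_{R,e}O.
\end{equation}

\emph{Step 3: a free algebra over $R$.}
The $R$-module $\cB_R$ is torsion-free. It has positive rank on each factor of $R$, because $\lambda$ is surjective. So $B=\cB_R\otimes_RK$ is a faithful projective $K$-module. Put $C=B\ltimes B^\vee$, where $B^\vee$ is the $K$-linear dual. The module $C/K$ is projective with trivial determinant. By Steinitz's theorem it is free over each factor of $K$, so $C$ has there a basis containing $1$.

Apply Proposition \ref{free} on each factor, with a common value of $m$, and put
\[
\mathcal C=\cB\ltimes\cB^\vee,\qquad \cA_0=\mathcal C\ltimes\mathcal C^m.
\]
We obtain a finite locally free $R$-subalgebra $A$ of $(\cA_0)_R\otimes_RK=C\ltimes C^m$ which spans it over $K$. For some $n\ge1$,
\[
(\cA_0)_R(-n)\subset A\subset(\cA_0)_R(n).
\]

\emph{Step 4: gluing.}
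Let $\sD_1\subset\sX^\circ$ be defined by the $2n$-th power of the ideal of $\sD^\circ$, and put $E_1=\Spec\Lambda/I^{2n}$. The map $q\colon E_1\to\sD_1$ is finite \'etale, so $\lambda$ lifts uniquely to a map $\lambda_1\colon\sZ\times_\sX\sD_1\to E_1$ over $\sD_1$.

On $\sX^\circ$, the $\cB$-module $\cQ=\cA_0(n)/\cA_0(-n)$ comes from a coherent sheaf on $\sZ\times_\sX\sD_1$. Let $Q$ be the direct image of that sheaf under $\lambda_1$. It is a finite $\Lambda/I^{2n}$-module with
\[
q_*Q=\cQ,\qquad Q\otimes_\Lambda\Lambda_\Sigma=\cQ_R.
\]
Let $Q'\subset Q$ be the preimage of the submodule $A/(\cA_0)_R(-n)$ of $\cQ_R$. Its localization is that submodule. Let $\cA^\circ\subset\cA_0(n)|_{\sX^\circ}$ be the preimage of $q_*Q'\subset\cQ$. Then $\cA^\circ$ agrees with $\cA_0$ away from $\sD$. For every $\bar x$ as in Step 2, the decomposition \eqref{decomp} identifies
\begin{equation}\label{local}
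\cA^\circ\otimes O=\prod_{e\in E_{\bar x}}A\otimes_{R,e}O.
\end{equation}
In particular, at the points of $\Sigma$ the sheaf $\cA^\circ$ is locally free, contains $1$ and is closed under multiplication.

Let $\cA\subset j_*j^*\cA_0$ be the reflexive sheaf on $\sX$ which extends the reflexive hull of $\cA^\circ$. It agrees with $\cA^\circ$ near $\Sigma$. Every generic point of $\sD$ specializes to a point of $\Sigma$, so $\cA$ is a subalgebra at these generic points. Being reflexive, it is a subalgebra everywhere. Put $\sY=\Spec_\sX\cA$.

\emph{Step 5: the three properties.}
The sheaf $\cA$ is locally free at $\Sigma$ by \eqref{local}. It is locally free at the other points of codimension at most two, because they are regular. This proves (1).

The projection $\cA_0\to\cB$ induces $\cA\to j_*j^*\cB$. The image is integral over $\cO_\sX$, so it lies in $\cB$ by normality of $\sZ$. This defines $g$. Over $\sX\setminus\sD$ it is a closed immersion with nilpotent ideal. Since $\cA$ is torsion-free, the finite map $g$ has dense image and is therefore surjective. This proves (2).

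Finally, by \eqref{local} each idempotent $\theta_e$ comes from $\cA\otimes O$. This proves (3).
\end{proof}

\section{The Existence of Finite Flat Covers by Schemes}\label{proofs}

\subsection{Normal Stacks have Flat Covers in Codimension Two}

\begin{proposition}\label{near}
Let $\sX$ be a normal irreducible stack of dimension at least two, and let $T$ be a finite set of points of codimension at most two. There is a finite surjection $\sY\to\sX$ which is flat over every point of codimension at most two, and such that the preimage of some open neighborhood of $T$ is a scheme.
\end{proposition}

\begin{proof}
Since $\sX$ is normal, only finitely many points of codimension two are not regular. Choose a nonempty finite set $\Sigma$ of points of codimension two which contains these, and contains a specialization of each point of $T$. Take a dense affine open subscheme of the coarse space which misses $\Sigma$, and let $\sD$ be the reduced complement of its preimage. By separatedness $\sX\setminus\sD\to\sX$ is affine, so $\sD$ has pure codimension one. Enlarge $\Sigma$ inside $\sD$ so that it meets every component.

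Lemma \ref{curve} gives a neighborhood $\sD^\circ$ of $\Sigma$ in $\sD$ and a finite \'etale surjection $D'\to\sD^\circ$ with $D'$ affine. We are now in Situation \ref{sit}. Theorem \ref{nbhd} gives an affine scheme $U$, \'etale over $\sX^\circ$, with $U\times_\sX\sD^\circ=D'$.

\emph{The Galois closure.}
Over a dense open substack $\sV\subset\sX$, the map $U\to\sX$ is finite \'etale of some degree $d\ge1$. Let $\sT\to\sV$ be the $S_d$-torsor of numberings of its fibers, and let $\sZ$ be the normalization of $\sX$ in $\sT$.

The scheme $\sZ\times_\sX U$ is normal, and its dense open part over $\sV$ is the disjoint union of $d$ copies of $\sT$. Taking closures, we get a locally constant function
\[
\nu\colon\sZ\times_\sX U\to\{1,\dots,d\}.
\]
Each level set of $\nu$ is separated, \'etale and birational over $\sZ$, so it maps to $\sZ$ by an open immersion. Thus $\nu$ is injective on each geometric fiber over $\sZ$.

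\emph{The labels.}
Let $E\to\sD^\circ$ be the finite \'etale morphism which parametrizes injections of the fibers of $D'$ into $\{1,\dots,d\}$. For each $a$, the injections whose image contains $a$ form an open and closed substack of $E$. This substack is finite over $D'$, by taking the preimage of $a$. These substacks cover $E$, so $E$ is an affine scheme.

The rule $z\mapsto\nu(z,-)$ defines a morphism $\lambda\colon\sZ\times_\sX\sD^\circ\to E$. It is $S_d$-equivariant, and $S_d$ acts transitively on the geometric fibers of $E$, so $\lambda$ is surjective. Let $\sZ\xrightarrow{g}\sY\to\sX$ be the factorization given by Theorem \ref{flatten}.

\emph{The cover is a scheme near $\Sigma$.}
The pairs with different labels form a closed subset of $(\sZ\times_\sY\sZ)\times_\sX\sD^\circ$. Its image in $\sD^\circ$ is closed, and misses $\Sigma$ by Theorem \ref{flatten}(3). Remove the preimage of this image from $U$, and call the resulting scheme $U'$.

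Over $\sX\setminus\sD$ the map $g$ is a closed immersion. So $\nu$ is constant on all geometric fibers of the finite surjection
\[
\sZ\times_\sX U'\to\sY\times_\sX U'.
\]
It therefore descends to a locally constant function on $\sY\times_\sX U'$, which is injective on each geometric fiber over $\sY$. The level sets of this function are finite over $U'$, so they are schemes. They are \'etale over $\sY$ with at most one point in each geometric fiber, so they are open substacks of $\sY$. Together they cover the part of $\sY$ lying over the image of $U'$ in $\sX$. That image is open and contains $\Sigma$, hence it contains $T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Part (1) is a special case of (2). As the ground field is perfect, $\sX$ stays normal over its algebraic closure. An open substack and a cover as in (2) over the algebraic closure are defined over a finite extension $k'$. The map $\sX_{k'}\to\sX$ is a finite flat cover, and it preserves the codimension of closed subsets. We may therefore assume that $k$ is algebraically closed, and also that $\sX$ is irreducible.

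If $\dim\sX<2$, we can restrict a cover of the surface $\sX\times\mathbf A^{2-\dim\sX}$ to $\sX\times\{0\}$. So assume $\dim\sX\ge2$.

Apply Proposition \ref{near} three times, obtaining finite surjections $\sY_i\to\sX$ which are schemes over open substacks $\sV_i$. At the $i$-th application, let $T$ consist of those generic points of $\sX\setminus\bigcup_{h<i}\sV_h$ which have codimension at most two. Then $\sV_1\cup\dots\cup\sV_i$ has complement of codimension at least $i$.

Let $\sX'$ be the open part of $\sV_1\cup\sV_2\cup\sV_3$ over which all the $\sY_i$ are flat. Its complement has codimension at least three. The restriction of
\[
\sY_1\times_\sX\sY_2\times_\sX\sY_3
\]
to $\sX'$ is a finite flat cover. Over $\sV_i\cap\sX'$ it is finite over a scheme, for each $i$. Hence it is a scheme.
\end{proof}

\subsection{Nilpotents cannot be Avoided}
We use the classical example of a non-schematic surface obtained by contracting an elliptic curve.

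\begin{proof}[\textbf{Proof of Theorem \ref{nonreduced}}]
Let $C\subset\mathbf P^2_{\mathbf C}$ be a smooth cubic, and let $p_1,\dots,p_{10}\in C$ be very general. The classes of $\cO_C(1)$ and of the $p_i$ are then linearly independent in $\Pic C$. In the blow-up $\widetilde X$ of $\mathbf P^2$ at these points, the strict transform of $C$ has self-intersection $-1$. By Artin's theorem \cite[Corollary 6.12]{Ar}, it can be contracted to a point of a normal proper algebraic space $X$.

The restriction $\Pic\widetilde X\to\Pic C$ is injective, so $\Pic X=0$. As $X$ is proper and integral, it has no nonzero effective Cartier divisor. In particular $X$ is not a scheme, since the complement of an affine neighborhood of the singular point would support such a divisor. Moreover $X$ is simply connected, because $\widetilde X$ is simply connected and the contraction has connected fibers.

Let $f\colon Y\to X$ be a finite flat cover with $Y$ generically reduced. In characteristic zero $f$ is then generically \'etale, so its discriminant is a nonzero section of $(\det f_*\cO_Y)^{-2}\cong\cO_X$. This section vanishes nowhere, so $f$ is \'etale. Hence $Y$ is a disjoint union of copies of $X$, and is not a scheme.
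\end{proof}

\end{document}
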